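# Spherical functions of arbitrary type on quantum projective spaces and multiple $q$-hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkhuizen and Noumi identified the zonal spherical functions on quantum complex projective spaces with Askey–Wilson polynomials. We compute the spherical functions of all types. For every irreducible representation of $U_q(n)$, every pair of types and all real values of the two coideal parameters, each component of the spherical function is an explicit product times one terminating multiple $q$-hypergeometric series. We deduce explicit recurrence relations, which persist at infinite parameter values, and orthogonality relations with closed norms.

## 0. Introduction

This paper concerns the family of quantum projective spaces studied by Dijkhuizen and Noumi [DN]. For two real parameters $\sigma,\tau$, they proved that the $(\sigma,\tau)$-biinvariant matrix coefficient of the representation of $U_q(n)$ with highest weight $(l,0,\dots,0,-l)$ is an Askey–Wilson polynomial. We drop both the invariance condition and the restriction on the highest weight. An arbitrary irreducible representation decomposes under the coideal subalgebra $\mathcal B^\sigma$, which plays the part of $U(n-1)\times U(1)$, and also under $\mathcal B^\tau$. Our main result, Theorem 4.1, gives in closed form the spherical function attached to any constituent of the first decomposition and any constituent of the second. The constituents are called *types*. No genericity condition on $q\in(0,1)$, $\sigma$ or $\tau$ is needed.

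For $n=2$ all types are one-dimensional, and the problem was solved by Koornwinder [K], Noumi and Mimachi [NM] and Koelink [Kk]. We therefore take $n\ge3$. The zonal theorem has been extended to other symmetric pairs in [NDS], [L2], [S] and [H]. Oblomkov and Stokman [OS] and Meereboer [M] treated non-trivial types whose spherical functions are still essentially scalar. Matrix-valued spherical functions were computed for the quantum analogue of $(SU(2)\times SU(2),\mathrm{diag})$ by Aldenhoven, Koelink and Román [AKR1]. Meereboer and Schlösser [MS] developed a general theory of such functions as vector-valued orthogonal polynomials and identified several families.

For projective spaces, the branching rule was found for $n=3$ in [AKR2], together with highest weight vectors. The branching multiplicities for general $n$ follow from the work of Hoshino and Watanabe [HW]; see also [MS]. As far as we know, the matrix-valued spherical functions had not been computed even for $n=3$. For $q=1$ we refer to [GPT] and [PT].

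We do not compute a radial part. Instead we split the parameter $q^\sigma$ into two independent parameters and show that changing only one of them is a triangular operation with factorized matrix entries. In the $\mathfrak{sl}(2)$ case this idea is due to Rosengren [R1]. The resulting series are of the kind studied by Kajihara and Noumi [KN] and Rosengren [R2].

Sections 1 and 2 contain preliminaries. In section 3 we construct an orthonormal basis adapted to $\mathcal B^\sigma$. In section 4 we compute the spherical functions and recover the theorem of [DN]. Section 5 deals with recurrence relations, infinite parameters and orthogonality. The calculation underlying section 3 is carried out in section 6.

## 1. Preliminaries on the quantum unitary group

Fix $n\ge3$ and $0<q<1$. Put $Q=q^2$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. The Hopf $*$-algebra $\mathcal U=\mathcal U_q(\mathfrak{gl}(n))$ of [DN] has generators $e_i,f_i$ and $K_j^{\pm1}=q^{\pm\varepsilon_j}$. With $H_i=K_iK_{i+1}^{-1}$,
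$$\Delta e_i=e_i\otimes1+H_i\otimes e_i,\quad \Delta f_i=f_i\otimes H_i^{-1}+1\otimes f_i,\quad f_i^*=q^{-1}e_iH_i^{-1},\quad K_j^*=K_j .$$
Let $V(\lambda)$ be the unitary irreducible module with highest weight $\lambda\in\mathbb Z^n$, and let $\mathcal A_q$ be the algebra of all matrix coefficients. The vector representation $V$ has orthonormal basis $(v_i)$. On its dual we have $e_iv_i^*=-q^{-1}v_{i+1}^*$ and $f_iv_{i+1}^*=-qv_i^*$, and we take $\|v_i^*\|^2=Q^{i-n}$.

We write $|\lambda|=\sum\lambda_i$, and $\kappa\prec\lambda$ for the interlacing condition $\lambda_i\ge\kappa_i\ge\lambda_{i+1}$. Let $\rho_r$ be half the sum of the positive roots of $\mathfrak{gl}(r)$, and let $\dim_q$ denote the trace of $q^{-2\rho_r}$.

The module $V(\lambda)$ has a basis of weight vectors $G_L$ indexed by the Gelfand–Tsetlin patterns $L=(\lambda_{ri})$ with top row $\lambda$ ([UTS]; we use the form in [FRZ, §3]). With $\ell_{ri}=\lambda_{ri}-i$,
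$$e_rG_L=-\sum_i\frac{\prod_j[\ell_{r+1,j}-\ell_{ri}]}{\prod_{j\ne i}[\ell_{rj}-\ell_{ri}]}G_{L+\delta_{ri}},\qquad f_rG_L=\sum_i\frac{\prod_j[\ell_{r-1,j}-\ell_{ri}]}{\prod_{j\ne i}[\ell_{rj}-\ell_{ri}]}G_{L-\delta_{ri}}.\tag{1.1}$$
Here and below, terms whose label is not a pattern are omitted. The basis is orthogonal, since it is adapted to a multiplicity-free chain of $*$-subalgebras. We write $G(\kappa,\nu,\Gamma)$, where $\kappa$ and $\nu$ are the rows of length $n-1$ and $n-2$, and $\Gamma$ consists of the shorter rows.

Lusztig's braid group operators $T_i$ act compatibly on $\mathcal U$ and $V(\lambda)$ [J, Ch. 8]. The automorphism $T_i$ exchanges $K_i$ and $K_{i+1}$, fixes $e_j,f_j$ for $|i-j|>1$, and satisfies, for $|i-j|=1$,
$$T_ie_i=-f_iH_i,\quad T_if_i=-H_i^{-1}e_i,\quad T_ie_j=e_ie_j-q^{-1}e_je_i,\quad T_if_j=f_jf_i-qf_if_j .$$
If $e_iv=0$ and $H_iv=q^av$, then $T_iv=(-q)^af_i^av/[a]!$. This vector has length $q^a\|v\|$. Put
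$$T=T_{n-2}\cdots T_1,\qquad \eta(\kappa,\nu,\Gamma)=T^{-1}G(\kappa,\nu,\Gamma).$$

**Lemma 1.1.** *The vectors $\eta(\kappa,\nu,\Gamma)$ are mutually orthogonal. With $p=|\kappa|-|\nu|$,*
$$\|\eta(\kappa,\nu,\Gamma)\|^2=q^{(\nu,\nu+2\rho_{n-2})-(\kappa,\kappa+2\rho_{n-1})+p^2-(n-2)p+|\nu|}\,\|G(\kappa,\nu,\Gamma)\|^2 .$$

*Proof.* Let $T_{[r]}$ correspond to the longest Weyl group element of $\mathfrak{gl}(r)$. Let $\Omega$ act on vectors of $\mathfrak{gl}(r)$-weight $\varpi$ by $q^{(\varpi,\varpi-2\rho_r)/2}$. Conjugation by $T_{[r]}\Omega$ sends $e_i,f_i,K_j$ to $-f_{r-i},-e_{r-i},K_{r+1-j}$, which is a $*$-automorphism of $\mathcal U_q(\mathfrak{gl}(r))$. Hence $T_{[r]}\Omega$ is a multiple of a unitary operator on each irreducible $\mathcal U_q(\mathfrak{gl}(r))$-component. If the component has highest weight $\kappa$, then $T_{[r]}$ multiplies the length of the highest weight vector by $q^{(\kappa,2\rho_r)}$. So on this component
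$$T_{[r]}=(\text{unitary})\cdot q^{(\kappa,\kappa+2\rho_r)/2}\,\Omega^{-1}.$$
Apply this to both sides of $T_{[n-1]}\eta=T_{[n-2]}G$. If $G$ has $\mathfrak{gl}(n-2)$-weight $\varpi$, then $\eta$ has $\mathfrak{gl}(n-1)$-weight $(p,\varpi)$, and both assertions follow. ∎

Let $\mathcal U_M$ be generated by $e_j,f_j$ ($2\le j\le n-2$), $K_j^{\pm1}$ ($2\le j\le n-1$) and $(K_1K_n)^{\pm1}$. The automorphism $T$ lowers the indices of these $e_j,f_j,K_j$ by one, and $TK_1=K_{n-1}$. Thus $K_1$ and $K_1K_n$ act on $\eta(\kappa,\nu,\Gamma)$ by $q^{|\kappa|-|\nu|}$ and $q^{|\lambda|-|\nu|}$. The other generators of $\mathcal U_M$ act on $\Gamma$ alone, by (1.1) with top row $\nu$.

## 2. Preliminaries on $q$-hypergeometric series

All shifted factorials have base $Q$, so $(a)_\infty=\prod_{j\ge0}(1-aQ^j)$ and $(a)_k=(a)_\infty/(aQ^k)_\infty$ for $k\in\mathbb Z$. The Askey–Wilson polynomial $p_l(Z;a,b,c,d)$ is a polynomial in $Z+Z^{-1}$, symmetric in $a,b,c,d$, and a multiple of
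$${}_4\phi_3(Q^{-l},Q^{l-1}abcd,aZ,a/Z;\,ab,ac,ad;\,Q,Q)$$
(see [AW]). Watson's transformation [GR, (III.18)] reads
$${}_8W_7\Big(a;b,c,d,e,Q^{-l};Q,\frac{a^2Q^{l+2}}{bcde}\Big)=\frac{(aQ)_l(aQ/de)_l}{(aQ/d)_l(aQ/e)_l}\;{}_4\phi_3\left[{Q^{-l},\,e,\,aQ/bc,\,d\atop aQ/b,\,aQ/c,\,deQ^{-l}/a};Q,Q\right].\tag{2.1}$$
We also use Milne's identity [Mi]
$$\sum_{i=1}^n\frac{\prod_{j=1}^n(1-u_i/m_j)}{\prod_{j\ne i}(1-u_i/u_j)}=1-\frac{u_1\cdots u_n}{m_1\cdots m_n}.\tag{2.2}$$
It is the partial fraction expansion of $\prod_j(1-X/m_j)/(1-X/u_j)$, evaluated at $X=0$.

Fix $\lambda$ and $\nu$ such that $I=\{\kappa:\nu\prec\kappa\prec\lambda\}$ is non-empty. In the componentwise order, $I$ is the box $\kappa^-\le\kappa\le\kappa^+$, where
$$\kappa_i^+=\min(\lambda_i,\nu_{i-1}),\qquad \kappa_i^-=\max(\lambda_{i+1},\nu_i)\qquad(\nu_0=\infty,\ \nu_{n-1}=-\infty).$$
Put
$$l_j=Q^{j-\lambda_j},\quad w_j=Q^{j-\nu_j},\quad \Lambda(X)=\prod_{j=1}^n(1-X/l_j),\quad N(X)=\prod_{j=1}^{n-2}(1-X/w_j).$$
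Since $\{\lambda_{i+1},\nu_i\}=\{\kappa_i^-,\kappa_{i+1}^+\}$ for $i\le n-2$,
$$\Lambda(X)N(X/Q)=\prod_{i<n}\big(1-XQ^{\kappa_i^+-i}\big)\big(1-XQ^{\kappa_i^--i-1}\big).\tag{2.3}$$

To $\kappa\in I$ and $t\ge0$ we attach a point $x=x(\kappa,t)\in\mathbb R^n$ with distinct coordinates:
$$x_i=Q^{i-\kappa_i}\quad(i<n),\qquad x_n=-t\,Q^{1+|\kappa|-|\lambda|}.\tag{2.4}$$
Write $\Delta_r(x)=\prod_{i<j\le r}(x_i-x_j)$, and define
$$h(\kappa)=\frac{Q^{\binom{|\kappa|-|\lambda|+3}{2}}}{|\Delta_{n-1}(x)|}\prod_{i<n}\ \prod_{a=\kappa_i^-}^{\kappa_i-1}\left|\frac{N(Q^{i-a-1})}{Q^{i-a}\Lambda(Q^{i-a})}\right|,$$
$$d(x)=\frac{\prod_{j=1}^{n-2}(x_n/w_j)_\infty}{\prod_{j=1}^n(Qx_n/l_j)_\infty\prod_{j<n}(1-x_n/x_j)},\qquad \omega(x)=t^{|\kappa|}h(\kappa)d(x).\tag{2.5}$$
Here $\binom a2=a(a-1)/2$ for all integers $a$. Both $h$ and $d$ are finite and positive, by (2.3) and because $x_n\le0$.

Finally, let $\kappa\le\mu$ in $I$, and let $u=x(\kappa,t')$ and $m=x(\mu,t)$ with $t'\ge0$, $t>0$. Put
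$$C(u,m)=\Big(\frac{Qu_n}{m_n}\Big)_{|\mu|-|\kappa|}\frac{\Delta_n(u)}{\Delta_n(m)}\prod_{j=1}^{n-2}\frac{(m_n/w_j)_\infty}{(u_n/w_j)_\infty}\prod_{i<n}\left(\frac{(Qu_n/m_i)_\infty}{(Qm_n/m_i)_\infty}\,\frac{\prod_{j=1}^{n-2}(m_i/w_j)_{\mu_i-\kappa_i}}{\prod_{j=1}^n(Qm_i/m_j)_{\mu_i-\kappa_i}}\right).\tag{2.6}$$
By the interlacing inequalities, no denominator vanishes, and only the first factor can be zero. In particular $C(u,m)\ne0$ when $t'=0$.

## 3. A family of Gelfand–Tsetlin bases

Put $E_1=e_1$ and $E_j=e_jE_{j-1}-q^{-1}E_{j-1}e_j$, and abbreviate $H=H_{n-1}$. For $\sigma\in\mathbb R$, let $\mathcal B^\sigma$ be the $*$-algebra generated by $\mathcal U_M$ and
$$g_\sigma=g_\infty+(-q)^{2-n}q^\sigma f_{n-1},\qquad g_\infty=E_{n-2}H^{-1}.$$
This is Letzter's coideal subalgebra of type AIV [L1]. Computing $\Delta E_j$ by induction gives
$$\Delta g_\sigma=g_\sigma\otimes H^{-1}+K_1K_nK_{n-1}^{-2}\otimes g_\infty+1\otimes(g_\sigma-g_\infty)+\sum_{i<n-2}M_i\otimes E_iH^{-1},$$
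where the $M_i\in\mathcal U_M$ have non-zero weight. Hence $\Delta\mathcal B^\sigma\subset\mathcal B^\sigma\otimes\mathcal U$.

The vectors $\theta_\sigma=q^\sigma v_1+v_n$ and $\theta'_\sigma=q^{\sigma+1}v_1^*+v_n^*$ are killed by $g_\sigma$ and $g_\sigma^*$. For any vector $\xi$ it follows that
$$g_\sigma(\theta_\sigma\otimes\xi)=q\,\theta_\sigma\otimes g_{\sigma-1}\xi,\qquad g_\sigma(\theta'_\sigma\otimes\xi)=q^{-1}\theta'_\sigma\otimes g_{\sigma+1}\xi,\tag{3.1}$$
and likewise for $g^*$. So $\vartheta_\sigma=\theta'_\sigma\otimes\theta_{\sigma+1}$ and all its tensor powers are $\mathcal B^\sigma$-fixed.

This connects $\mathcal B^\sigma$ with the two-sided coideals $\mathfrak k^\sigma$ of [DN]. In the proof of [DN, Theorem 3.4], the $\mathfrak k^\sigma$-fixed and $(\mathfrak k^\tau)^*$-fixed vectors are obtained from tensor powers of two explicit elements of $V^*\otimes V$. Those elements are multiples of $\vartheta_\sigma$ and $K_1^{1-n}\vartheta_{\tau+n-2}$. Our zonal functions therefore agree with theirs after a shift of $\tau$ by $n-2$ and a translation by $K_1^{1-n}$.

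Now put
$$F=(-q)^{2-n}(q^{-1}-q)\,T^{-1}(f_{n-1}H).$$

**Lemma 3.1.** *There is a real, nowhere vanishing function $\gamma$, depending on $\lambda$ only through $|\lambda|$, for which the vectors*
$$\zeta_\kappa=\zeta(\kappa,\nu,\Gamma)=\gamma(\kappa)\,Q^{|\kappa||\nu|}\,\eta(\kappa,\nu,\Gamma)$$
*have the following properties. For fixed $\nu,\Gamma$, the squared norm $\|\zeta_\kappa\|^2$ is proportional to $h(\kappa)$, and*
$$F\zeta_\kappa=-Q^{1+|\kappa|-|\lambda|}\sum_{i<n}x_i^{-1}b_i(\kappa)\,\zeta_{\kappa-\varepsilon_i},\qquad F^*\zeta_\kappa=\sum_{i<n}a_i(\kappa)\,\zeta_{\kappa+\varepsilon_i},\tag{3.2}$$
*where*
$$a_i(\kappa)=\frac{\Lambda(x_i)}{\prod_{j<n,\,j\ne i}(1-x_i/x_j)},\qquad b_i(\kappa)=\frac{N(x_i)}{\prod_{j<n,\,j\ne i}(1-x_i/x_j)}.$$
*Moreover, if $\varphi_k(\nu,\Gamma)$ denote the coefficients of $f_{n-2}$ in (1.1), then*
$$g_\infty\zeta(\kappa,\nu,\Gamma)=-q^{|\lambda|+|\nu|}\sum_k\varphi_k(\nu,\Gamma)\,\zeta(\kappa,\nu-\varepsilon_k,\Gamma).\tag{3.3}$$

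*Proof.* Suppose $\kappa,\kappa+\varepsilon_i\in I$. Put $p=|\kappa|-|\nu|$, $p'=|\lambda|-|\kappa|$, $a=a_i(\kappa)$ and $b=b_i(\kappa+\varepsilon_i)$. By (1.1), the entries of $f_{n-1}$ and $e_{n-1}$ between $G(\kappa)$ and $G(\kappa+\varepsilon_i)$ are respectively
$$q^{p-n+1}x_i^{1/2}\,b,\qquad -(q-q^{-1})^{-2}q^{n-p'}x_i^{-1/2}\,a .$$
The relation $f_{n-1}^*=q^{-1}e_{n-1}H^{-1}$ then gives
$$\|G(\kappa+\varepsilon_i)\|^2/\|G(\kappa)\|^2=-(q-q^{-1})^2x_iQ^{p-n+1}\,b/a .$$
By Lemma 1.1, passing to $\eta$ multiplies this ratio by $x_iQ^{p-n+1}$. The entry of $F$ in the basis $\eta$ is $(-1)^n(q^{-1}-q)q^{2p-p'-2n+5}x_i^{1/2}b$.

Define $\gamma$ on $\mathbb Z^{n-1}$ by $\gamma(0)=1$ and the compatible relations
$$\gamma(\kappa+\varepsilon_i)/\gamma(\kappa)=(-1)^{n+1}(q^{-1}-q)^{-1}q^{2n+1-|\kappa|-|\lambda|}x_i^{-3/2}.$$
In the basis $\zeta$ the entry of $F$ becomes $-Q^{3-p'}x_i^{-1}b$, and
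$$\frac{\|\zeta_{\kappa+\varepsilon_i}\|^2}{\|\zeta_\kappa\|^2}=-\frac{Q^{3-p'}\,b}{x_i\,a}=-\frac{Q^{3-p'}N(x_i/Q)}{x_i\,\Lambda(x_i)}\,\frac{\Delta_{n-1}(x(\kappa,t))}{\Delta_{n-1}(x(\kappa+\varepsilon_i,t))}.\tag{3.4}$$
This ratio is positive, so it equals $h(\kappa+\varepsilon_i)/h(\kappa)$. It also shows that the entry of $F^*$ is $a$.

By induction $T_{j-1}\cdots T_1E_j=e_j$. Hence $Tg_\infty=-f_{n-2}H^{-1}$, which gives (3.3). ∎

For $z\in\mathbb C^\times$, let $z^{\varepsilon_1}$ denote the action of the torus element $\mathrm{diag}(z,1,\dots,1)$. It multiplies $\zeta(\kappa,\nu,\Gamma)$ by $z^{|\kappa|-|\nu|}$. The next proposition is proved in section 6.

**Proposition 3.2.** *There are invertible operators $\Psi(y,y')$ on $V(\lambda)$, depending continuously on $y,y'\ge0$, which commute with $\mathcal U_M$, are real in the basis $\zeta$, and satisfy:*

1. $\Psi(0,y')=(y'F^*)_\infty^{-1}$;
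2. $g_\sigma\Psi(q^\sigma,y')=\Psi(q^\sigma,y')\,g_\infty$;
3. $\Psi(y',y)^*\Psi(y,y')\,\zeta_\kappa=d(x(\kappa,yy'))\,\zeta_\kappa$;
4. $z^{\varepsilon_1}\Psi(y,y')=\Psi(y/z,zy')\,z^{\varepsilon_1}$ *for* $z>0$;
5. *for $y_1,y'>0$ and $y_2\ge0$,*
$$\Psi(y_1,y')\zeta_\mu=\sum_{\kappa\in I,\ \kappa\le\mu}y'^{\,|\kappa|-|\mu|}\,C\big(x(\kappa,y_2y'),x(\mu,y_1y')\big)\,\Psi(y_2,y')\zeta_\kappa .$$

Let $\xi^\sigma(\mu,\nu,\Gamma)$ be the vector $\Psi(q^\sigma,q^\sigma)\zeta(\mu,\nu,\Gamma)$ divided by its length. With $y=q^\sigma$, properties 1 and 5 give the explicit expression
$$\Psi(y,y)\zeta_\mu=(yF^*)_\infty^{-1}\sum_{\kappa\le\mu}y^{|\kappa|-|\mu|}\,C\big(x(\kappa,0),x(\mu,y^2)\big)\,\zeta_\kappa .\tag{3.5}$$

**Theorem 3.3.** *The $\xi^\sigma(\mu,\nu,\Gamma)$ form an orthonormal basis of $V(\lambda)$. For fixed $\mu\prec\lambda$ they span an irreducible $\mathcal B^\sigma$-module $W^\sigma_{\mu,s}$, where $s=|\lambda|$. The matrices of this module depend on $\lambda$ only through $s$, and distinct pairs $(\mu,s)$ give inequivalent modules. The basis converges as $\sigma\to\pm\infty$.*

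*Proof.* Orthogonality is property 3. By property 2 and (3.3), each $W^\sigma_{\mu,s}$ is stable under $g_\sigma$. These spaces form an orthogonal decomposition, so they are also stable under $g_\sigma^*$.

The entries of $g_\sigma$ are those in (3.3), multiplied by the ratio of the lengths of $\Psi\zeta(\mu,\nu-\varepsilon_k,\Gamma)$ and $\Psi\zeta(\mu,\nu,\Gamma)$. With $m=x(\mu,Q^\sigma)$, the factor $d$ contributes $1-m_n/(Qw_k)$ to the square of this ratio. The contribution of $\zeta$ is determined by Lemma 1.1 and by (1.1) for $\mathfrak{gl}(n-1)$. So the matrices depend on $\lambda$ only through $s$.

As a $\mathcal U_M$-module, $W^\sigma_{\mu,s}$ contains each $\nu\prec\mu$ exactly once. If $\nu$ and $\nu-\varepsilon_k$ both occur, then $g_\sigma$ and $g^*_\sigma$ link them by non-zero entries. This proves irreducibility. The set of $\nu$ determines $\mu$, and $K_1\cdots K_n$ acts by $q^s$, so the modules are inequivalent.

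Finally, $F^*$ is nilpotent, so (3.5) is a positive multiple of a rational function of $y$. Its normalization has limits at $y=0$ and $y=\infty$. ∎

We use these limits to define $\xi^{\pm\infty}$ and $W^{\pm\infty}_{\mu,s}$. At $\sigma=\infty$ we obtain the decomposition under $\mathcal U_q(\mathfrak{gl}(n-1)\oplus\mathfrak{gl}(1))$. At $\sigma=-\infty$ the summands are stable under $\mathcal U_M$, $f_{n-1}$ and $f_{n-1}^*$, and we obtain the decomposition under $\mathcal U_q(\mathfrak{gl}(1)\oplus\mathfrak{gl}(n-1))$.

## 4. Spherical functions

Fix $\sigma,\tau\in\mathbb R$ and two types $W^\sigma_{\mu,s}$ and $W^\tau_{\mu',s}$. A *spherical function* is a linear map $\mathcal F:\mathcal U\to\operatorname{Hom}(W^\sigma_{\mu,s},W^\tau_{\mu',s})$ with entries in $\mathcal A_q$ such that
$$\mathcal F(b'ub)=b'\mathcal F(u)\,b\qquad(b\in\mathcal B^\sigma,\ b'\in\mathcal B^\tau).$$
Taking the same $s$ on both sides loses nothing, since $K_1\cdots K_n$ is central. By the Peter–Weyl decomposition and Theorem 3.3, these functions have a basis $\mathcal F^\lambda$ indexed by
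$$\mathcal S=\{\lambda:\ |\lambda|=s,\ \mu\prec\lambda,\ \mu'\prec\lambda\}.$$
Here $\mathcal F^\lambda(u)$ is the corresponding block of the matrix of $u$ on $V(\lambda)$.

Torus elements with $z_1=z_n$ act on the vectors $\xi^\sigma$ by the characters read off from $\mathcal U_M$. So the restriction of $\mathcal F^\lambda$ to the torus is determined by its values at $z^{\varepsilon_1}$. Since $z^{\varepsilon_1}$ commutes with $\mathcal U_M$, the only non-zero entries are the Laurent polynomials
$$\Phi^\lambda_\nu(z)=\Phi_\nu^{\lambda;\sigma,\tau}(z)=\big\langle z^{\varepsilon_1}\xi^\sigma(\mu,\nu,\Gamma),\ \xi^\tau(\mu',\nu,\Gamma)\big\rangle\qquad(\nu\prec\mu,\mu').$$
They do not depend on $\Gamma$.

**Theorem 4.1.** *Let $\lambda\in\mathcal S$, $\nu\prec\mu,\mu'$ and $z>0$. With $\mu\wedge\mu'$ the componentwise minimum, put*
$$m=x(\mu,Q^\sigma),\qquad m'=x(\mu',Q^\tau),\qquad c=x(\mu\wedge\mu',\,zq^{\sigma+\tau}).$$
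*Then*
$$\begin{aligned}\Phi^\lambda_\nu(z)={}&\frac{C(c,m)\,C(c,m')\,\omega(c)}{z^{|\nu|}\sqrt{\omega(m)\omega(m')}}\ \sum_k\frac{\Delta_n(c_1Q^{k_1},\dots,c_nQ^{k_n})}{\Delta_n(c)}\\&\times\prod_{i=1}^n c_i^{k_i}Q^{\binom{k_i}2}\,\frac{\prod_{j=1}^n(Qc_i/l_j)_{k_i}\prod_{j=1}^{n-2}(c_i/w_j)_{k_i}}{\prod_{j=1}^n(Qc_i/m_j)_{k_i}(Qc_i/m'_j)_{k_i}}.\end{aligned}\tag{4.1}$$
*The sum runs over $k\in\mathbb Z^n$ with $k_1+\dots+k_n=0$ and $0\le k_i\le\min(\mu_i,\mu_i')-\kappa_i^-$ for $i<n$. Equivalently,*
$$\Phi^\lambda_\nu(z)=z^{-|\nu|}\sum_{\kappa\in I,\ \kappa\le\mu,\mu'}\frac{C(u,m)\,C(u,m')\,\omega(u)}{\sqrt{\omega(m)\omega(m')}},\qquad u=x(\kappa,zq^{\sigma+\tau}).\tag{4.2}$$
*There is also the dual expansion*
$$\Phi^\lambda_\nu(z)=z^{-|\nu|}\sum_{\kappa\in I,\ \kappa\ge\mu,\mu'}C(m,u)\,C(m',u)\,\frac{\sqrt{\omega(m)\omega(m')}}{\omega(u)},\qquad u=x(\kappa,z^{-1}q^{\sigma+\tau}).\tag{4.3}$$

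*Proof.* Put $y_1=q^\sigma$ and $y_2=q^\tau$. With $u$ as in (4.2), properties 4 and 5 of Proposition 3.2 give
$$z^{\varepsilon_1}\Psi(y_1,y_1)\zeta_\mu=z^{|\mu|-|\nu|}\sum_{\kappa\le\mu}(zy_1)^{|\kappa|-|\mu|}C(u,m)\,\Psi(y_2,zy_1)\zeta_\kappa,$$
$$\Psi(y_2,y_2)\zeta_{\mu'}=\sum_{\kappa\le\mu'}y_2^{|\kappa|-|\mu'|}C(u,m')\,\Psi(zy_1,y_2)\zeta_\kappa .$$
By property 3 the two bases on the right are biorthogonal, with pairings $d(u)\|\zeta_\kappa\|^2$. Taking the inner product and normalizing gives (4.2).

Replacing $\kappa$ by $\kappa-\varepsilon_i$ replaces $(u_i,u_n)$ by $(Qu_i,u_n/Q)$. Call the new point $\tilde u$, and put $M(X)=\prod_{j\le n}(1-X/m_j)$. From (2.5), (2.6) and (3.4),
$$C(\tilde u,m)=C(u,m)\,\frac{\Delta_n(\tilde u)}{\Delta_n(u)}\,\frac{N(u_i)M(u_n)}{M(Qu_i)N(u_n/Q)},$$
$$\omega(\tilde u)=\omega(u)\,\frac{\Delta_n(u)}{\Delta_n(\tilde u)}\,\frac{Qu_i}{u_n}\,\frac{\Lambda(Qu_i)N(u_n/Q)}{N(u_i)\Lambda(u_n)}.$$
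With $M'$ defined from $m'$ in the same way, the summand of (4.2) is therefore multiplied by
$$\frac{\Delta_n(\tilde u)}{\Delta_n(u)}\,\frac{R(u_i)}{R(u_n/Q)},\qquad R(X)=\frac{X\,N(X)\,\Lambda(QX)}{M(QX)\,M'(QX)}.\tag{4.4}$$
Iterating from $\kappa=\mu\wedge\mu'$ yields (4.1).

For fixed $\lambda,\nu$, regard $\Phi(z)$ as a matrix indexed by $\mu',\mu\in I$. It is the real matrix of the self-adjoint operator $z^{\varepsilon_1}$ between two orthonormal bases. So it is the inverse transpose of $\Phi(1/z)$. Formula (4.2) writes $\Phi(1/z)$ as a product of diagonal and triangular matrices. By property 5, the inverse of the triangular matrix $\big(C(x(\kappa,t'),x(\mu,t))\big)_{\kappa\mu}$ is obtained by exchanging $t$ and $t'$. Inverting each factor gives (4.3). ∎

When $\mu=\mu'$, the factor in front of the sum in (4.1) simplifies to
$$\frac{z^{|\mu|-|\nu|}\,\Theta(c_n)}{\sqrt{\Theta(m_n)\Theta(m_n')}},\qquad\Theta(X)=\frac{\prod_{j<n}(X/m_j)_\infty(QX/m_j)_\infty}{\prod_{j\le n-2}(X/w_j)_\infty\prod_{j\le n}(QX/l_j)_\infty}.\tag{4.5}$$

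Nothing is lost by restricting to the torus.

**Proposition 4.2.** *A spherical function is determined by its restriction to the torus.*

*Proof.* Suppose a non-trivial linear combination of the $\mathcal F^\lambda$ vanishes on the torus. Let $\lambda$ be the lexicographically largest weight occurring in it. Take $\nu=(\lambda_2,\dots,\lambda_{n-1})$, so that $\nu\prec\mu,\mu'$ and $\kappa^-=(\lambda_2,\dots,\lambda_n)$.

The coefficient of $z^{\lambda_n}$ in $\Phi^\lambda_\nu$ comes only from the components of $\xi^\sigma$ and $\xi^\tau$ along $\zeta_{\kappa^-}$. By (3.5) these are positive multiples of $C(x(\kappa^-,0),m)$ and $C(x(\kappa^-,0),m')$, so the coefficient is non-zero. If $z^{\lambda_n}$ occurs in $\Phi^{\lambda'}_\nu$, then $(\lambda_n,\nu,\lambda_1)$ is a weight of $V(\lambda')$, and hence so is $\lambda$. This is impossible for lexicographically smaller $\lambda'$, a contradiction. ∎

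**Corollary 4.3.** *Let $\mu=\mu'=0$ and $\lambda=(l+s,0,\dots,0,-l)$ with $l,s\ge0$. Put $Z=q^{n-1}z$. Then $\Phi_0^\lambda(z)$ is a non-zero multiple of*
$$(-q^{\sigma+\tau+2-2s}z)_s\ p_l\big(Z;\,-q^{\sigma+\tau+3-n},\,-q^{-\sigma-\tau+n-1+2s},\,q^{\sigma-\tau+n-1},\,q^{-\sigma+\tau+n-1}\big).$$

*Proof.* Only $k_{n-1}=-k_n$ varies in (4.1), and $c_i=Q^i$ for $i<n$. Absorb into $R$ the factors of $\Delta_n$ that involve $c_1,\dots,c_{n-2}$. This replaces $R(X)$ in (4.4) by
$$\frac{X(1-XQ^{l+s})(1-XQ^{1-n-l})}{(1-X)(1-XQ^{2-n})(1-QX/m_n)(1-QX/m_n')}.$$
The sum is then the left side of (2.1) with
$$(a,b,c,d,e)=\big(Q^{n-1}/c_n,\ m_n/c_n,\ m'_n/c_n,\ Q/c_n,\ Q^{n-1+l+s}\big).$$
Since $c_n=-q^{\sigma+\tau+2-2s}z$, the ${}_4\phi_3$ in (2.1) is a multiple of the stated polynomial, with its second parameter in the leading position. Finally $\Theta(c_n)=(c_n)_{l+s}/(c_nQ^{1-n-l})_l$, and its product with the prefactor in (2.1) is a non-zero multiple of $(c_n)_s$. ∎

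For $s=0$, replacing $\tau$ by $\tau+n-2$ gives exactly [DN, Theorem 5.5].

## 5. Recurrence and orthogonality relations

For $1\le j\le n$ put
$$\pi_j^-(\lambda,x)=\frac{\prod_{i=1}^n(1-x_i/l_j)}{\prod_{k\ne j}(1-l_k/l_j)},\qquad\pi_j^+(\lambda,x)=\pi_j^-(\lambda,Qx).$$
Let $x=x(\kappa,t)$ with $\kappa\prec\lambda$. In both numerator and denominator, the factors with index less than $j$ are non-positive and the others are non-negative. So $\pi_j^\pm\ge0$. It vanishes exactly when $\kappa$ does not interlace $\lambda\pm\varepsilon_j$. Define
$$r_j^\pm(\lambda;\sigma,\tau)=\sqrt{\pi_j^\pm(\lambda,m)\,\pi_j^\pm(\lambda,m')}.$$

**Theorem 5.1.** *With terms of coefficient zero omitted,*
$$(1+q^{\sigma+\tau+2}z)\,\Phi_\nu^{\lambda;\sigma,\tau}(z)=\sum_{j=1}^nr_j^+(\lambda;\sigma,\tau)\,\Phi_\nu^{\lambda+\varepsilon_j;\sigma+1,\tau+1}(z),$$
$$(1+q^{\sigma+\tau+2-2n}z^{-1})\,\Phi_\nu^{\lambda;\sigma,\tau}(z)=\sum_{j=1}^nr_j^-(\lambda;\sigma,\tau)\,\Phi_\nu^{\lambda-\varepsilon_j;\sigma-1,\tau-1}(z).$$

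*Proof.* Passing from $(\lambda,t)$ to $(\lambda+\varepsilon_j,Qt)$ changes neither $x(\kappa,t)$ nor $C$. By (2.5) and (3.4), it multiplies $\omega(x)$ by $\pi_j^+(\lambda,x)$ and by a positive constant independent of $\kappa$ and $t$.

Insert the factor $\pi_j^+(\lambda,u)$ in the sum (4.2). If $r_j^+\ne0$, the result is $r_j^+\Phi_\nu^{\lambda+\varepsilon_j;\sigma+1,\tau+1}$. If $r_j^+=0$, then $\kappa_{j-1}=\lambda_j$ in every term, and the result is zero. By (2.2),
$$\sum_j\pi_j^+(\lambda,x(\kappa,t))=1+Qt,\qquad\sum_j\pi_j^-(\lambda,x(\kappa,t))=1+Q^{1-n}t .$$
Summing over $j$ proves the first relation.

Passing to $(\lambda-\varepsilon_j,t/Q)$ multiplies $1/\omega(x)$ by $\pi_j^-(\lambda,x)$ and a positive constant. The second relation therefore follows in the same way from (4.3). ∎

Put $L_\sigma=\|\vartheta_\sigma\|$, so that $L_\sigma^2=(1+Q^{\sigma+1})(1+Q^{\sigma+2-n})$. Let $\phi\in\mathcal A_q$ be the zonal function $\phi(u)=\langle u\vartheta_\sigma,\vartheta_\tau\rangle/L_\sigma L_\tau$. On the torus,
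$$\phi(z^{\varepsilon_1})=(1+q^{\sigma+\tau+3-n}Z)(1+q^{\sigma+\tau+3-n}Z^{-1})/L_\sigma L_\tau,\qquad Z=q^{n-1}z .$$
Both $\phi$ and the $\mathcal F^\lambda$ extend continuously to $\sigma,\tau\in[-\infty,\infty]$. For $\lambda\in\mathcal S$ define
$$\delta_1=\lambda_1-\max(\mu_1,\mu_1'),\qquad\delta_n=\min(\mu_{n-1},\mu'_{n-1})-\lambda_n,\qquad\deg\lambda=\min(\delta_1,\delta_n).$$
The weights of a given degree $k$ correspond bijectively to the $\nu\prec\mu,\mu'$, through $\nu=(\lambda_2,\dots,\lambda_{n-1})$. Let $\mathbf F_k$ be the column of the corresponding $\mathcal F^\lambda$.

**Theorem 5.2.** *For all $\sigma,\tau\in[-\infty,\infty]$,*
$$\phi\,\mathcal F^\lambda=\sum_{i,j}\frac{r_i^+(\lambda;\sigma,\tau)\,r_j^-(\lambda+\varepsilon_i;\sigma+1,\tau+1)}{L_\sigma L_\tau}\,\mathcal F^{\lambda+\varepsilon_i-\varepsilon_j},\tag{5.1}$$
*where the coefficients at infinite parameters are understood as limits. Moreover $\mathbf F_k=P_k(\phi)\mathbf F_0$, where $P_k$ is a matrix polynomial of degree $k$ with invertible leading coefficient, determined by (5.1).*

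*Proof.* Let $\sigma,\tau$ be finite. By the coideal property, $\phi\mathcal F^\lambda$ is a spherical function of the same type. So (5.1) follows from Theorem 5.1 and Proposition 4.2.

The square of each non-zero coefficient depends on $\sigma$ through a factor $(1+\alpha Q^\sigma)(1+\beta Q^\sigma)/L_\sigma^2$ with $\alpha,\beta>0$, and similarly for $\tau$. It therefore has finite positive limits, and (5.1) extends by continuity.

In (5.1) the degree changes by at most one. Among the terms that raise it, $\lambda+\varepsilon_1-\varepsilon_n$ has a positive coefficient and the same $\nu$ as $\lambda$. All the others have smaller $|\delta_1-\delta_n|$. Thus (5.1) is a three-term recurrence for the $\mathbf F_k$, in which the coefficient of $\mathbf F_{k+1}$ is triangular and invertible. ∎

For trivial types, the $P_k$ at infinite parameters are the big and little $q$-Jacobi polynomials of [DN, §5].

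Let $\sigma,\tau$ be finite again. Let $dm(Z)$ be the orthogonality measure of total mass one for the polynomials of Corollary 4.3 with $s=0$, including any discrete part [AW, Theorem 2.5]. It exists because the pairwise products of the parameters are $Q$, $Q^{n-1}$ or negative. Put
$$\chi^\sigma(\mu,s)=q^{(n-1)s}\,\frac{\Delta_n(x(\mu,Q^\sigma))}{\Delta_n(Q,Q^2,\dots,Q^{n-1},-Q^{\sigma+1})}.$$

**Theorem 5.3.** *For $\lambda,\lambda'\in\mathcal S$,*
$$\int\sum_{\nu\prec\mu,\mu'}q^{(n-1)(s-|\nu|)}\dim_q\nu\ \Phi^\lambda_\nu(q^{1-n}Z)\,\Phi_\nu^{\lambda'}(q^{1-n}Z^{-1})\,dm(Z)=\delta_{\lambda\lambda'}\frac{\chi^\sigma(\mu,s)\,\chi^\tau(\mu',s)}{\dim_q\lambda}.$$

The first step of the proof is the Schur orthogonality argument of [AKR1] and [MS]. The numbers $\chi$ are analogous to the weights of Markov traces of type B [O].

*Proof. Step 1.* Let $\mathcal U$ act on $\operatorname{Hom}(V(\lambda'),V(\lambda))$ by $u\cdot X=\sum u_{(1)}XS(u_{(2)})$. The inner product $\langle X,Y\rangle=\operatorname{tr}(q^{-2\rho_n}Y^*X)$ is invariant.

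Let $J$ be the partial isometry matching the bases of the two copies of $W^\sigma_{\mu,s}$. Define $J'$ in the same way from $W^\tau_{\mu',s}$. They are intertwiners by Theorem 3.3, so by the coideal property they are fixed by $\mathcal B^\sigma$ and $\mathcal B^\tau$ respectively. Expanding the trace shows that the integrand is $\langle z^{\varepsilon_1}\cdot J,J'\rangle$ at $z=q^{1-n}Z$.

By Theorem 3.3 and Corollary 4.3, this function is a linear combination of the $p_l$. Integration retains only the contribution of the trivial submodule. That submodule is zero if $\lambda\ne\lambda'$ and is spanned by the identity otherwise. This proves the formula with $\chi$ replaced by
$$\tilde\chi^\sigma(\mu,\lambda)=\operatorname{tr}_{V(\lambda)}\big(q^{-2\rho_n}\Pi^\sigma_\mu\big)>0,$$
where $\Pi_\mu^\sigma$ is the orthogonal projection onto $W^\sigma_{\mu,s}$.

*Step 2.* We show that $\tilde\chi$ depends on $\lambda$ only through $s$. Let $l^\lambda=(l_1,\dots,l_n)$. The definitions give
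$$\Delta_n(l^\lambda)\,\pi_j^+(\lambda,x)=Q^{n-1}\Delta_n(l^{\lambda+\varepsilon_j})\,\pi_j^-(\lambda+\varepsilon_j,x).$$
For fixed $s$, $\Delta_n(l^\lambda)$ is proportional to $\dim_q\lambda$. So the coefficient matrix of (5.1) becomes symmetric when row $\lambda$ is multiplied by $\dim_q\lambda$.

Multiplication by $\phi$ is symmetric for the bilinear form in the theorem, and the non-zero coefficients of (5.1) connect all of $\mathcal S$. Hence $\tilde\chi^\sigma(\mu,\lambda)\tilde\chi^\tau(\mu',\lambda)$ is constant on $\mathcal S$. Taking $\mu'=\mu$ and $\tau=\sigma$ proves the claim.

*Step 3.* The numbers $\tilde\chi$ satisfy
$$\sum_{\mu\prec\lambda}\tilde\chi^\sigma(\mu,|\lambda|)=\dim_q\lambda,\qquad\tilde\chi^{\sigma+1}(\mu,s+1)=\frac{q^{1-n}Q^{\sigma+1}+q^{n-1}}{1+Q^{\sigma+1}}\ \tilde\chi^\sigma(\mu,s).\tag{5.2}$$
The first relation is clear. For the second, (3.1) shows that $\theta_{\sigma+1}\otimes W^\sigma_{\mu,s}$ is an irreducible $\mathcal B^{\sigma+1}$-submodule of $V\otimes V(\lambda)$. Its $\mathcal U_M$-content identifies it with $W^{\sigma+1}_{\mu,s+1}$. Compute the trace of $q^{-2\rho_n}$ against its projection in the tensor product, and again in $\bigoplus_jV(\lambda+\varepsilon_j)$ using Step 2.

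The numbers $\chi$ satisfy (5.2) as well. The second relation is immediate. For the first, let $D_i$ divide $x_i$ by $Q$, and let $s_\lambda$ be the Schur function. Then
$$s_\lambda(D_1,\dots,D_n)\,\Delta_n=q^{(1-n)|\lambda|}\dim_q\lambda\cdot\Delta_n .$$
Expand $s_\lambda=\sum_{\mu\prec\lambda}s_\mu(D_1,\dots,D_{n-1})D_n^{|\lambda|-|\mu|}$ and evaluate at $(Q,\dots,Q^{n-1},-Q^{\sigma+1})$. By Weyl's character formula the term $\mu$ gives $\Delta_n(x(\mu,Q^\sigma))$, as required.

We now prove $\tilde\chi=\chi$ by induction on $|\mu|-(n-1)\mu_{n-1}$. By the second relation it suffices to treat one value of $s$ and all $\sigma$. Apply the first relation to $\lambda=(\mu_1,\dots,\mu_{n-1},\mu_{n-1})$. Every term other than $\mu$ is covered by the induction hypothesis. ∎

## 6. Computation of the transition operators

It remains to prove Proposition 3.2. For $1\le i\le n$ put
$$\alpha_i(x)=\frac{\Lambda(x_i)}{\prod_{j\le n,\,j\ne i}(1-x_i/x_j)},\qquad\beta_i(x)=\frac{N(x_i)}{\prod_{j\le n,\,j\ne i}(1-x_i/x_j)}.$$
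Denote the entries in (3.2) by $F_{\kappa-\varepsilon_i,\kappa}$ and $F^*_{\kappa+\varepsilon_i,\kappa}$. For $y,y'\ge0$ and $x=x(\kappa,yy')$, define
$$B(y,y')\zeta_\kappa=\beta_n(x)\zeta_\kappa-y\sum_{i<n}\frac{F_{\kappa-\varepsilon_i,\kappa}}{1-x_n/x_i}\,\zeta_{\kappa-\varepsilon_i},$$
$$A(y,y')\zeta_\kappa=\alpha_n(x)\zeta_\kappa-\frac{y'}Q\sum_{i<n}\frac{F^*_{\kappa+\varepsilon_i,\kappa}}{1-x_n/x_i}\,\zeta_{\kappa+\varepsilon_i}.$$
These operators commute with $\mathcal U_M$ and are triangular with positive diagonal. They satisfy
$$A(y,0)=B(0,y')=1,\qquad B(y,0)=1-yF,\qquad A(0,Qy')=1-y'F^*.$$
For $y,y'>0$ their off-diagonal entries can be rewritten as
$$\beta_i(x)/y'\quad\text{for }B,\qquad (y'/Q)\,(x_i/x_n)\,\alpha_i(x)\quad\text{for }A.\tag{6.1}$$
We regard $B$ as changing $t=yy'$ to $Qt$, and $A$ as changing it to $t/Q$. Let $S_i$ multiply $x_i$ by $Q$. By (2.4), the $i$-th term of $B$ then sends $x$ to $S_ix$, and the $i$-th term of $A$ sends $x$ to $S_i^{-1}x$. The diagonal terms correspond to $i=n$.

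**Lemma 6.1.** $A(Qy,y')\,B(y,y')=B(y,y'/Q)\,A(y,y')$.

*Proof.* By continuity we may assume $y,y'>0$. Consider the $i$-th term of $B$ together with the $j$-th term of $A$. By (6.1), their contributions to the two sides are respectively
$$\beta_i(x)\,(S_ix)_j\,\alpha_j(S_ix)\qquad\text{and}\qquad Q\,x_j\,\alpha_j(x)\,\beta_i(S_j^{-1}x),\tag{6.2}$$
times the common factor $(y'/Q)^{\delta_{in}-\delta_{jn}}/(Qx_n)$.

Let $i\ne j$. Since $I$ is a box, both intermediate labels lie in $I$ whenever the initial and final ones do. The two expressions in (6.2) agree because
$$Q(1-x_i/x_j)\big(1-x_j/(Qx_i)\big)=(1-x_j/x_i)(1-Qx_i/x_j).$$

For the terms with $i=j$, consider the rational function
$$\frac{\Lambda(X)N(X/Q)}{\prod_{i\le n}(1-X/x_i)\big(1-X/(Qx_i)\big)}.$$
It is $O(X^{-2})$ at infinity, so its residues sum to zero. For $i<n$, (2.3) shows that the factor $1-X/x_i$ cancels when $\kappa_i=\kappa_i^+$, and $1-X/(Qx_i)$ cancels when $\kappa_i=\kappa_i^-$. These are exactly the cases in which the corresponding term of $A$ or $B$ is omitted.

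The remaining factors are distinct. Indeed, $x_j=Qx_i$ forces $j=i+1$ and $\kappa_i=\kappa_{i+1}$, and then both factors have cancelled. The remaining residues, at $Qx_i$ and $x_i$, are
$$-\frac{\beta_i(x)\,Qx_i\,\alpha_i(S_ix)}{1-Q}\qquad\text{and}\qquad\frac{Qx_i\,\alpha_i(x)\,\beta_i(S_i^{-1}x)}{1-Q}.$$
So the sums over the admissible $i=j$ of the two expressions in (6.2) agree. ∎

Let $D(t)$ be the diagonal operator $\zeta_\kappa\mapsto d(x(\kappa,t))\,\zeta_\kappa$.

**Lemma 6.2.** $A(y',Qy)^*\,D(yy')=D(Qyy')\,B(y,y')$.

*Proof.* Put $t=yy'$ and $x=x(\kappa,t)$. The diagonal entries agree because $\alpha_n(S_nx)\,d(x)=d(S_nx)\,\beta_n(x)$, by (2.5). The entries from $\kappa+\varepsilon_i$ to $\kappa$ are $-yF_{\kappa,\kappa+\varepsilon_i}$ times
$$\frac{d(x(\kappa+\varepsilon_i,t))}{1-Qx_n/x_i}\qquad\text{and}\qquad\frac{d(x(\kappa,Qt))}{1-Q^2x_n/x_i}$$
respectively. The two arguments of $d$ have the same last coordinate $Qx_n$ and differ only in the $i$-th coordinate. The expressions are therefore equal by (2.5). ∎

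*Proof of Proposition 3.2.* Define
$$\Psi(y,y')=(yF)_\infty\,U(y,y'),\qquad U(y,y')=\lim_{k\to\infty}A(y,Q^ky')^{-1}\cdots A(y,Qy')^{-1}.$$
The $k$-th factor is $1+O(Q^k)$, locally uniformly. Hence $\Psi$ is invertible and continuous, and it is analytic in $y$ near $[0,\infty)$.

Lemma 6.1 can be written as $A(Qy,Qy')^{-1}B(y,y')=B(y,Qy')A(y,Qy')^{-1}$. Iterating gives $U(Qy,y')B(y,y')=(1-yF)U(y,y')$. Together with the definition of $U$, this yields
$$\Psi(y,Qy')=\Psi(y,y')A(y,Qy'),\qquad\Psi(y,y')=\Psi(Qy,y')B(y,y').\tag{6.3}$$

*Properties 1 and 4.* The first follows from $A(0,Qy')=1-y'F^*$. For the other, conjugation by $z^{\varepsilon_1}$ sends $F$ to $F/z$ and $A(y,y')$ to $A(y/z,zy')$.

*Property 2.* The coefficients of $A$ do not involve $\nu$, and those in (3.3) do not involve $\kappa$. If $(\kappa,\nu)$ and $(\kappa+\varepsilon_i,\nu-\varepsilon_k)$ are admissible, so are $(\kappa+\varepsilon_i,\nu)$ and $(\kappa,\nu-\varepsilon_k)$. Hence $g_\infty$ commutes with $A$, and so with $U$.

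Put $Y=(-q)^{2-n}f_{n-1}$. We have $Tg_\infty=-f_{n-2}H^{-1}$ and $Tf_{n-1}=f_{n-1}f_{n-2}-qf_{n-2}f_{n-1}$. Applying $T$ therefore verifies
$$g_\infty F-Fg_\infty=(1-Q)Y,\qquad YF=QFY,$$
the second identity being a Serre relation. It follows that $[g_\infty,F^j]=Q^{1-j}(1-Q^j)YF^{j-1}$. Euler's expansion $(yF)_\infty=\sum_jQ^{\binom j2}(-yF)^j/(Q)_j$ now gives
$$(g_\infty+yY)\,(yF)_\infty=(yF)_\infty\,g_\infty .$$
Take $y=q^\sigma$.

*Property 3.* Fix $y'$ and put $X(y)=\Psi(y',y)^*\Psi(y,y')-D(yy')$. By (6.3) and Lemma 6.2,
$$X(y)=\big(A(y',Qy)^*\big)^{-1}X(Qy)\,B(y,y').$$
Property 1 and $\Psi(y',0)=(y'F)_\infty$ give $X(0)=0$. On iterating, the products on both sides converge and $X(Q^ky)\to0$. Hence $X(y)=0$.

*Property 5.* First take $y_2=Q^ay_1$ with $a\in\mathbb Z_+$. By (6.3),
$$\Psi(y_2,y')^{-1}\Psi(y_1,y')=B(Q^{a-1}y_1,y')\cdots B(y_1,y').$$
Put $m=x(\mu,y_1y')$. The labels reached from $\mu$ correspond to points $u=(Q^{k_1}m_1,\dots,Q^{k_n}m_n)$, where $k\in\mathbb Z_+^n$, $|k|=a$ and $k_i=\mu_i-\kappa_i$ for $i<n$. We claim that the $(\kappa,\mu)$ entry of the product is $y'^{\,|\kappa|-|\mu|}(Q)_aW(k)$, where
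$$W(k)=\frac{\Delta_n(u)}{\Delta_n(m)}\prod_{i=1}^n\frac{\prod_{j=1}^{n-2}(m_i/w_j)_{k_i}}{\prod_{j=1}^n(Qm_i/m_j)_{k_i}}.$$
This is clear for $a=0$. All labels between $\kappa$ and $\mu$ lie in $I$, and for $k_i>0$,
$$W(k-\varepsilon_i)\,\beta_i(S_i^{-1}u)=W(k)\,\frac{\prod_j(1-u_i/m_j)}{\prod_{j\ne i}(1-u_i/u_j)}.$$
The right side vanishes when $k_i=0$. By (2.2) its sum over $i$ is $(1-Q^a)W(k)$. In view of (6.1), the claim follows by induction on $a$.

Since $Q^{k_n}=u_n/m_n$, we have $(Q)_a/(Q)_{k_n}=(Qu_n/m_n)_{|\mu|-|\kappa|}$. Writing the other factors of length $k_n$ as quotients of infinite products gives $(Q)_aW(k)=C(u,m)$. So property 5 holds at $y_2=Q^ay_1$ for all large $a$. Both sides are analytic in $y_2$ near $[0,\infty)$, and these points accumulate at $0$. Hence it holds for all $y_2\ge0$. ∎

## References

[AKR1] N. Aldenhoven, E. Koelink, P. Román, *Matrix-valued orthogonal polynomials related to the quantum analogue of* $(SU(2)\times SU(2),\mathrm{diag})$, arXiv:1507.03426.

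[AKR2] N. Aldenhoven, E. Koelink, P. Román, *Branching rules for finite-dimensional $\mathcal U_q(\mathfrak{su}(3))$-representations with respect to a right coideal subalgebra*, Algebr. Represent. Theory 20 (2017).

[AW] R. Askey, J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. 319 (1985).

[DN] M. S. Dijkhuizen, M. Noumi, *A family of quantum projective spaces and related $q$-hypergeometric orthogonal polynomials*, Trans. Amer. Math. Soc. 350 (1998).

[FRZ] V. Futorny, L. E. Ramirez, J. Zhang, *Gelfand–Tsetlin modules of quantum $\mathfrak{gl}_n$ defined by admissible sets of relations*, arXiv:1707.02396.

[GPT] F. A. Grünbaum, I. Pacharoni, J. Tirao, *Matrix valued spherical functions associated to the complex projective plane*, arXiv:math/0108042.

[GR] G. Gasper, M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

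[H] S. Han, *Spherical functions of the quantum symmetric pair of type FII*, arXiv:2611.19024.

[HW] M. Hoshino, H. Watanabe, *Representation theory of quantum symmetric pairs of type AIII*, arXiv:2612.25970.

[J] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.

[K] T. H. Koornwinder, *Askey–Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group*, SIAM J. Math. Anal. 24 (1993).

[Kk] H. T. Koelink, *Askey–Wilson polynomials and the quantum $SU(2)$ group: survey and applications*, Acta Appl. Math. 44 (1996).

[KN] Y. Kajihara, M. Noumi, *Multiple elliptic hypergeometric series: an approach from the Cauchy determinant*, Indag. Math. 14 (2003).

[L1] G. Letzter, *Symmetric pairs for quantized enveloping algebras*, J. Algebra 220 (1999).

[L2] G. Letzter, *Quantum zonal spherical functions and Macdonald polynomials*, Adv. Math. 189 (2004).

[M] S. Meereboer, *Quantum spherical functions of type $\chi$ as Macdonald–Koornwinder polynomials*, arXiv:2502.19232.

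[Mi] S. C. Milne, *An elementary proof of the Macdonald identities for $A_l^{(1)}$*, Adv. Math. 57 (1985).

[MS] S. Meereboer, P. Schlösser, *Quantum matrix-spherical functions as orthogonal polynomials*, arXiv:2511.23367.

[NDS] M. Noumi, M. S. Dijkhuizen, T. Sugitani, *Multivariable Askey–Wilson polynomials and quantum complex Grassmannians*, Fields Inst. Commun. 14 (1997).

[NM] M. Noumi, K. Mimachi, *Askey–Wilson polynomials and the quantum group $SU_q(2)$*, Proc. Japan Acad. Ser. A 66 (1990).

[O] R. C. Orellana, *Weights of Markov traces on Hecke algebras*, J. Reine Angew. Math. 508 (1999).

[OS] A. A. Oblomkov, J. V. Stokman, *Vector valued spherical functions and Macdonald–Koornwinder polynomials*, Compos. Math. 141 (2005).

[PT] I. Pacharoni, J. Tirao, *One-step spherical functions of the pair* $(SU(n+1),U(n))$, arXiv:1209.4500.

[R1] H. Rosengren, *An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)*, Ramanujan J. 13 (2007).

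[R2] H. Rosengren, *New transformations for elliptic hypergeometric series on the root system $A_n$*, Ramanujan J. 12 (2006).

[S] P. Schlösser, *Zonal spherical functions of quantum symmetric pairs*, arXiv:2606.27901.

[UTS] K. Ueno, T. Takebayashi, Y. Shibukawa, *Construction of Gelfand–Tsetlin basis for $\mathcal U_q(\mathfrak{gl}(N+1))$-modules*, Publ. RIMS 26 (1990).
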